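\documentclass[12pt]{amsart}
\usepackage{amssymb, amsfonts}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmnonum}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

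\begin{document}

\title[Sharp Leibniz inequalities]{Sharp Leibniz Inequalities for
the Distance to a Subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the distance $L$ to an arbitrary closed subalgebra of an
operator algebra is a Leibniz seminorm. No approximate identity and no
self-adjointness are needed. More precisely, $\arcsin L$ is subadditive
on products of contractions, and this is optimal. The seminorm is
strongly Leibniz exactly when the subalgebra is unital and
inverse-closed. We also show that the validity of the Leibniz inequality
for all subalgebras characterizes Hilbert spaces among Banach spaces of
dimension at least three, and the operator norm among unitarily
invariant norms. For C*-subalgebras and Schatten $p$-norms it holds
exactly when $p$ is $2$ or $\infty$.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

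Rieffel's work on quantum metric spaces \cite{R1} has drawn attention to
two inequalities for a seminorm $L$ on a normed algebra $\cA$. One calls
$L$ \emph{Leibniz} if
\begin{equation}
\label{leib}
L(AC) \leq L(A)\|C\| + \|A\|L(C)
\end{equation}
for all $A, C \in \cA$. For unital $\cA$ one calls it \emph{strongly
Leibniz} if, moreover, $L(1) = 0$ and
\begin{equation}
\label{inv}
L(A^{-1}) \leq \|A^{-1}\|^2 L(A)
\end{equation}
for every invertible $A$. This paper is about the seminorm
\[
L(A) = \inf\{\|A-B\| : B \in \cB\}
\]
given by a subalgebra $\cB$ of $\cA$.

The main theorem of \cite{R2} says that this seminorm is Leibniz when
$\cA$ is a C*-algebra and $\cB$ is a C*-subalgebra containing a bounded
approximate identity for $\cA$, and strongly Leibniz when $\cB$ contains
a unit for $\cA$. The proof writes $L$ as a supremum of norms of
commutators, by a variant of Arveson's distance formula \cite{Arv}.
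Rieffel leaves open whether the hypothesis on approximate identities can
be weakened, and what happens for nest algebras. Later work has given a
completely isometric form of the commutator formula for unital
C*-subalgebras \cite{R3}, and has established Leibniz inequalities for
standard deviation \cite{R4} and for other centered moments
\cite{BeL, Lek}. I know of no later result that removes the hypothesis
or improves the bound.

We will do both. By an \emph{operator algebra} we mean a norm-closed
subalgebra of the algebra $\cL(\cH)$ of bounded operators on a complex
Hilbert space $\cH$. It is \emph{unital} if it contains the identity
operator $I$. A subalgebra $\cB$ of a unital algebra $\cA$ is
\emph{inverse-closed} in $\cA$ if $B^{-1} \in \cB$ whenever $B \in \cB$
is invertible in $\cA$. Our main result is:

\begin{thmnonum}
Let $\cB$ be any closed subalgebra of an operator algebra $\cA$, and let
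$L$ be the distance to $\cB$. Then
\[
\arcsin L(AC) \ \leq \ \arcsin L(A) \ + \ \arcsin L(C)
\]
for all contractions $A, C \in \cA$, and consequently $L$ is Leibniz.
For no pair of values of $L(A)$ and $L(C)$ can the resulting bound on
$L(AC)$, which is understood to be at most $1$, be lowered. If $\cA$ is
unital, then \eqref{inv} holds for all invertible $A$ exactly when $\cB$
is inverse-closed in $\cA$. This is so for every C*-subalgebra of a
unital C*-algebra.
\end{thmnonum}

The null space of a Leibniz seminorm is a subalgebra. So the theorem
determines, among all closed subspaces of an operator algebra, those for
which the distance is Leibniz and those for which it is strongly
Leibniz. The arcsine inequality is stronger than the theorem of
\cite{R2} even under the hypotheses used there.

The proof, in Sections \ref{secprod} and \ref{secinv}, is constructive.
If $B$ and $D$ approximate $A$ and $C$, we approximate $AC$ by an
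explicit multiple of $BD$, and $A^{-1}$ by an explicit multiple of
$B^{-1}$. Some departure from commutators is unavoidable, since we will
see that the commutator formula fails when either of Rieffel's
hypotheses on $\cB$ is dropped. In Section \ref{secpoly} we pass from
products to arbitrary non-commutative polynomials.

It remains to ask whether the operator norm of a Hilbert space is really
needed. Section \ref{secban} shows that, in dimensions above two, no
other Banach space will do. Section \ref{secuin} shows that no other
unitarily invariant norm will do. In Section \ref{secsch} we return to
unital C*-subalgebras, and show that there the Leibniz inequality fails
for all Schatten $p$-norms except the two, $p = 2$ and $p = \infty$, to
which the methods of \cite{R4} and \cite{R2} apply.


\section{The sharp inequality for products}
\label{secprod}

The distance to $\cB$ does not depend on the ambient algebra, so in this
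section we work in $\cL(\cH)$. We will not even need $\cB$ to be closed
under addition.

\begin{theorem}
\label{thmprod}
Let $\cB$ be a non-empty subset of $\cL(\cH)$ such that
$\lambda BD \in \cB$ whenever $B, D \in \cB$ and $0 \leq \lambda \leq 1$.
Let $L$ be the distance to $\cB$. Suppose that $\|A\| \leq a$ and
$\|C\| \leq c$, with $a, c > 0$, and write
\[
L(A) = a \sin\alpha, \qquad L(C) = c\sin\gamma,
\qquad \alpha, \gamma \in [0, \pi/2].
\]
Then
\begin{equation}
\label{sine}
L(AC) \leq ac \, \sin\big(\min\{\alpha + \gamma, \ \pi/2\}\big).
\end{equation}
In particular \eqref{leib} holds, and it is strict if $L(A)L(C) \neq 0$.
\end{theorem}

Note that $0 \in \cB$, so that $L(A) \leq \|A\|$ and the angles exist.
The case $a = c = 1$ is the arcsine inequality of the introduction. When
$a = \|A\|$, $c = \|C\|$ and $\alpha + \gamma \leq \pi/2$, the bound
reads
\[
L(AC) \leq L(A)\sqrt{\|C\|^2 - L(C)^2} \ + \ L(C)\sqrt{\|A\|^2 - L(A)^2}.
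\]
Everything rests on the following lemma. The point is that $B$ and $D$
are not assumed to be contractions.

\begin{lemma}
\label{lemprod}
Let $\alpha, \gamma > 0$ with $\alpha + \gamma < \pi/2$, and set
$\lambda = 1 - \tan\alpha\tan\gamma$, so that $0 < \lambda < 1$. If $A$
and $C$ are contractions, and if $\|A - B\| \leq \sin\alpha$ and
$\|C - D\| \leq \sin\gamma$, then
\[
\|AC - \lambda BD\| \leq \sin(\alpha + \gamma).
\]
\end{lemma}

Let us first see that the lemma gives the theorem.

\begin{proof}[Proof of Theorem \ref{thmprod}]
If $\alpha + \gamma \geq \pi/2$, then \eqref{sine} holds because
$0 \in \cB$. Otherwise choose $\alpha' > \alpha$ and $\gamma' > \gamma$
with $\alpha' + \gamma' < \pi/2$, and then $B, D \in \cB$ with
$\|A - B\| \leq a\sin\alpha'$ and $\|C - D\| \leq c \sin\gamma'$. Lemma
\ref{lemprod}, applied to $A/a$, $B/a$, $C/c$ and $D/c$, gives
$L(AC) \leq ac\sin(\alpha' + \gamma')$. Now let $\alpha'$ and $\gamma'$
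decrease to $\alpha$ and $\gamma$.

To obtain \eqref{leib} for non-zero $A$ and $C$, take $a = \|A\|$ and
$c = \|C\|$. If $\alpha + \gamma \leq \pi/2$, use
$\sin(\alpha + \gamma) \leq \sin\alpha + \sin\gamma$, which is strict
when $\alpha\gamma \neq 0$. If $\alpha + \gamma > \pi/2$, use
$\sin\alpha + \sin\gamma > \sin\alpha + \cos\alpha \geq 1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemprod}]
Let $\xi$ be a unit vector, and set $r = \|(C - \lambda D)\xi\|$ and
$d = \|D\xi\|$. In any Hilbert space,
\[
\|(1-\lambda)u + \lambda v\|^2 + \lambda(1-\lambda)\|u - v\|^2
= (1-\lambda)\|u\|^2 + \lambda\|v\|^2 .
\]
For $u = C\xi$ and $v = (C-D)\xi$ this gives
\[
r^2 + \lambda(1-\lambda)d^2 \ \leq \ 1 - \lambda + \lambda\sin^2\gamma
\ = \ 1 - \lambda\cos^2\gamma .
\]
Since $AC - \lambda BD = A(C - \lambda D) + \lambda(A - B)D$, the
Cauchy-Schwarz inequality now yields
\begin{align*}
\|(AC - \lambda BD)\xi\|^2 &\leq (r + \lambda d\sin\alpha)^2 \\
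&\leq \Big(1 + \frac{\lambda\sin^2\alpha}{1-\lambda}\Big)
      \big(r^2 + \lambda(1-\lambda)d^2\big) \\
&\leq \frac{(1 - \lambda\cos^2\alpha)(1 - \lambda\cos^2\gamma)}{1-\lambda}.
\end{align*}
For our value of $\lambda$ we have
\[
1 - \lambda\cos^2\alpha = \frac{\sin\alpha}{\cos\gamma}\sin(\alpha+\gamma),
\qquad
1 - \lambda\cos^2\gamma = \frac{\sin\gamma}{\cos\alpha}\sin(\alpha+\gamma),
\]
and so the last bound equals $\sin^2(\alpha + \gamma)$.
\end{proof}

We remark that the case $A = C = I$ of the lemma is essentially Krein's
inequality \cite{Krn} for the angle of a product of operators, when
angles are expressed through Gustafson's quantity
$\inf_{t > 0}\|I - tB\|$. (See chapter 3 of \cite{GsR}.)

\begin{example}
\label{exsharp}
Let $\cA = C([-1,1])$ and $\cB = \bC 1$. For $\theta \geq 0$ let
$U_\theta(t) = e^{i\theta t}$. If $\theta \leq \pi/2$, the range of
$U_\theta$ lies in the disk of center $\cos\theta$ and radius
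$\sin\theta$, and contains both ends of a diameter of that disk. If
$\theta \geq \pi/2$, the range contains $i$ and $-i$. Thus
\[
L(U_\theta) = \sin(\min\{\theta, \pi/2\}).
\]
So $A = aU_\alpha$ and $C = cU_\gamma$ give equality in \eqref{sine},
for every choice of $a$, $c$, $\alpha$ and $\gamma$. They also give
equality in \eqref{inv}.
\end{example}


\section{Inverses, and the limits of the commutator formula}
\label{secinv}

The next theorem completes the proof of the main theorem.

\begin{theorem}
\label{thminv}
Let $\cB$ be a closed subalgebra of a unital operator algebra $\cA$.
Then \eqref{inv} holds for every invertible $A \in \cA$ if and only if
$\cB$ is inverse-closed in $\cA$. Thus $L$ is strongly Leibniz if and
only if $\cB$ contains $I$ and is inverse-closed.
\end{theorem}

\begin{proof}
If $B \in \cB$ is invertible in $\cA$, then \eqref{inv} forces
$L(B^{-1}) = 0$. So the condition is necessary.

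Conversely, let $\cB$ be inverse-closed, let $A$ be invertible, and set
$m = \|A^{-1}\|$. If $mL(A) \geq 1$, then
$L(A^{-1}) \leq m \leq m^2L(A)$. Otherwise, choose $s$ with
$mL(A) < s < 1$, and $B \in \cB$ with $m\|A - B\| \leq s$. Set
$T = (A-B)A^{-1}$. Then $\|T\| \leq s$ and $B = (I - T)A$, so $B$ is
invertible in $\cA$, and $B^{-1} \in \cB$. We have
\[
A^{-1} - (1-s^2)B^{-1} = A^{-1}(s^2I - T)(I - T)^{-1}.
\]
The usual computation for M\"obius transformations of a contraction
shows that for every vector $\xi$,
\[
s^2\|(I-T)\xi\|^2 - \|(s^2I - T)\xi\|^2
= (1-s^2)\big(s^2\|\xi\|^2 - \|T\xi\|^2\big) \geq 0 .
\]
Hence $\|(s^2I - T)(I-T)^{-1}\| \leq s$, and so $L(A^{-1}) \leq ms$. Let
$s$ decrease to $mL(A)$. The last assertion of the theorem now follows
from Theorem \ref{thmprod}.
\end{proof}

Every C*-subalgebra $\cB$ of a unital C*-algebra is inverse-closed,
whether or not it is assumed to contain the unit. For if $B \in \cB$ is
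invertible, then $(B^*B)^{-1}$ is a limit of polynomials in $B^*B$
without constant term, and $B^{-1} = (B^*B)^{-1}B^*$.

For nest algebras, where \eqref{leib} can also be read off from
Arveson's formula, Theorem \ref{thminv} gives the criterion for being
strongly Leibniz. The distance to the upper triangular operators on
$\ell^2(\mathbb N)$ is strongly Leibniz, since an invertible operator
maps each finite-dimensional invariant subspace onto itself. On
$\ell^2(\mathbb Z)$ it is not, because of the bilateral shift.

The following two examples show that our results cannot be obtained by
extending the commutator formula, theorem 3.2 of \cite{R2}.

\begin{example}
\label{extri}
Let $\cB$ be the algebra of upper triangular matrices in $M_2(\bC)$, so
that $L(A) = |A_{21}|$. This seminorm is strongly Leibniz. Let $\delta$
be a derivation from $M_2(\bC)$ into any bimodule, with
$\delta(\cB) = 0$. For the matrix units $E_{jk}$ we have
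$0 = \delta(E_{21}E_{12}) = \delta(E_{21})E_{12}$, and hence
\[
\delta(E_{21}) = \delta(E_{21}E_{11}) = \delta(E_{21})E_{12}E_{21} = 0.
\]
So $\delta = 0$, and $L$ is not a supremum of norms of derivations. Thus
Theorem \ref{thminv} provides a source of strongly Leibniz seminorms
other than differential calculi, as asked for in section 1 of \cite{R4}
(though this $L$ is not a $*$-seminorm).
\end{example}

\begin{example}
\label{exquasi}
Let $\cA = M_3(\bC)$, and let $\cB$ be the C*-subalgebra of all matrices
$\diag(x, 0, y)$. Let
\[
G = \begin{pmatrix} 0 & 0 & 1 \\ 3/2 & 1/2 & 0 \\ 1/2 & 3/2 & 0
    \end{pmatrix},
\qquad \text{so that} \qquad
G^{-1} = \begin{pmatrix} 0 & 3/4 & -1/4 \\ 0 & -1/4 & 3/4 \\ 1 & 0 & 0
         \end{pmatrix}
\]
and $\|G^{-1}\| = 1$. Set $A = I - G$ and $A' = I - G^{-1}$. Then
\[
L(A) \leq \|A - \diag(1,0,1)\| = \sqrt{10}/2 < 1.6 .
\]
Elements of $\cB$ vanish on the block formed by rows $1, 2$ and columns
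$2, 3$. Looking at that block of $A'$, we find that
\[
L(A') \geq \frac14 \left\| \begin{pmatrix} 3 & -1 \\ -5 & 3
\end{pmatrix} \right\| = \frac{3 + \sqrt{13}}{4} > 1.6 .
\]
Now let $\pi$ be any $*$-representation of $\cA$, possibly degenerate,
and let $T$ be any bounded operator on its space. Then $W = I - \pi(A)$
has the contraction $I - \pi(A')$ as its inverse. Since
$[T, W^{-1}] = -W^{-1}[T, W]W^{-1}$, we get
$\|[T, \pi(A')]\| \leq \|[T, \pi(A)]\|$. So $L$ is not a supremum of
seminorms of the form $\|[T, \pi(\cdot)]\|$.

On placing $M_3(\bC)$ in a corner of the compact operators, we see also
that the natural non-unital analogue of \eqref{inv}, namely
$L(A') \leq \|(1-A)^{-1}\|^2L(A)$ for the quasi-inverse $A'$ of $A$, is
false for general C*-subalgebras.
\end{example}


\section{Polynomials and same-norm approximation}
\label{secpoly}

Following \cite{R2}, say that $\cB$ has the \emph{same-norm
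approximation property} if the distance from each $A$ to $\cB$ can be
computed using only those $B$ with $\|B\| \leq \|A\|$. This property
easily implies \eqref{leib}, and more generally it transfers to $L$
every Lipschitz estimate for polynomials on the unit ball. Example 8.1
of \cite{R2} shows that it can fail. We now show that these
consequences of it hold nevertheless.

For a polynomial $F$ in $n$ non-commuting variables, let
$\omega_F(t_1, \dots, t_n)$ be the supremum of
$\|F(X_1, \dots, X_n) - F(Y_1, \dots, Y_n)\|$ over all contractions
$X_j$ and $Y_j$ on a Hilbert space such that $\|X_j - Y_j\| \leq t_j$.

\begin{theorem}
\label{thmpoly}
Let $\cB$ be a subalgebra of $\cL(\cH)$. Assume either that $I \in \cB$
or that $F$ has no constant term. Then for all contractions
$A_1, \dots, A_n$ on $\cH$,
\[
L(F(A_1, \dots, A_n)) \leq \omega_F(L(A_1), \dots, L(A_n)).
\]
\end{theorem}

For unital C*-subalgebras this can be deduced from Rieffel's commutator
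formula. In general we use instead the fact that the same-norm
approximation property does hold for spaces defined by the vanishing of
one corner. We write $P^\perp$ for $I - P$.

\begin{lemma}
\label{lemcorner}
Let $P$ and $Q$ be orthogonal projections, and $T$ a contraction, on a
Hilbert space $\cK$. Then there is a contraction $Y$ with
$P^\perp YQ = 0$ and $\|T - Y\| \leq \|P^\perp TQ\|$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmpoly}]
If $I \in \cB$, a constant term affects neither side, so we assume that
there is none. Write $F(A)$ for $F(A_1, \dots, A_n)$, and assume that
$L(F(A)) > 0$. We begin as in \cite{R2}. The Hahn-Banach theorem gives a
functional $\psi$ of norm $1$ on $\cL(\cH)$ with $\psi(\cB) = 0$ and
$\psi(F(A)) = L(F(A))$. Any functional of norm $1$ on a C*-algebra has
the form $\<\pi(\cdot)\xi, \eta\>$ for a $*$-representation
$(\cK, \pi)$ and unit vectors $\xi, \eta$ (lemma 3.3 of \cite{R2}), and
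we write $\psi$ in this way.

Let $P$ be the projection onto the closure of $\pi(\cB)\xi$, and $Q$ the
projection onto $P\cK + \bC\xi$. Then $P \leq Q$, $Q\xi = \xi$ and
$P\eta = 0$. Let $\cC$ be the set of operators that carry $Q\cK$ into
$P\cK$. It is an algebra because $P \leq Q$, and it contains $\pi(\cB)$.
Consequently $\|P^\perp\pi(A_j)Q\| \leq L(A_j)$. By Lemma
\ref{lemcorner} there are contractions $Y_j \in \cC$ with
$\|\pi(A_j) - Y_j\| \leq L(A_j)$. Since $F(Y) \in \cC$, we have
$\<F(Y)\xi, \eta\> = 0$, and so
\[
L(F(A)) = \big\<\big(F(\pi(A)) - F(Y)\big)\xi, \eta\big\>
\leq \omega_F(L(A_1), \dots, L(A_n)). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemcorner}]
Let $\ell = \|P^\perp TQ\|$. If $\ell = 1$, take $Y = 0$. Assume that
$\ell < 1$. Define an isometry $V: \cK \to \cK \oplus \cK$ by
$V\zeta = (T\zeta, (I - T^*T)^{1/2}\zeta)$. Then $T = JV$, where $J$
takes the first coordinate. Let $\cZ = VQ\cK$ and
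$\cY = P\cK \oplus \cK$. Each $z \in \cZ$ is within distance
$\ell\|z\|$ of $\cY$. So the projection $P_\cY$ satisfies
$\|P_\cY z\| \geq \sqrt{1-\ell^2}\,\|z\|$ on $\cZ$, and $P_\cY\cZ$ is
closed.

Let $R$ and $S$ be the projections onto $\cZ$ and $P_\cY\cZ$. For
$z \in \cZ$ we have $Sz = P_\cY z$, whence $\|S^\perp R\| \leq \ell$.
For $y = Sz$ we also have
\[
\|Ry\|\,\|z\| \geq \<y, z\> = \|y\|^2
\geq \sqrt{1-\ell^2}\,\|y\|\,\|z\|,
\]
whence $\|SR^\perp\| = \|R^\perp S\| \leq \ell$. Now consider the
operator $W = SR + S^\perp R^\perp$, familiar from the perturbation
theory of projections \cite{Kat}. We have
$I - W = S^\perp R + SR^\perp$. In each of these two sums the summands
have orthogonal initial spaces and orthogonal ranges. Therefore
$\|W\| \leq 1$ and $\|I - W\| \leq \ell$. Since $W\cZ \subseteq \cY$,
the operator $Y = JWV$ has the required properties.
\end{proof}

\begin{corollary}
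\label{corlip}
Let $F$ and $\cB$ be as in Theorem \ref{thmpoly}, and let $K$ be the
least constant such that $\omega_F(t, \dots, t) \leq Kt$ for all
$t > 0$. Then
\[
L(F(A_1, \dots, A_n)) \leq K \max_j L(A_j)
\]
for all contractions $A_j$. No smaller constant works for all $\cB$.
\end{corollary}

\begin{proof}
Only the last assertion needs comment. If $\cB$ is the algebra of all
operators $B \oplus B$, then $L(X \oplus Y) = \|X - Y\|/2$. For
$A_j = X_j \oplus Y_j$ the inequality is thus exactly the Lipschitz
estimate that defines $K$.
\end{proof}


\section{Operators on Banach spaces}
\label{secban}

The Leibniz inequality makes sense in any Banach algebra. We show here
that for full algebras of operators it detects the inner product. We use
the theorem of Kakutani \cite{Kkt}, in the complex form due to
Bohnenblust \cite{Bhn}: \emph{if every two-dimensional subspace of a
three-dimensional complex normed space is the range of a projection of
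norm one, then the norm comes from an inner product.}

\begin{theorem}
\label{thmban}
Let $\cX$ be a complex Banach space of dimension at least $3$. The
distance to $\cB$ is Leibniz for every closed unital subalgebra $\cB$ of
$\cL(\cX)$ if and only if the norm of $\cX$ comes from an inner product.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{thmprod}. For the other, let $\cY$ be a
two-dimensional subspace of $\cX$, and let $\cB$ consist of the
operators that leave $\cY$ invariant. Choose $y_0 \in \cY$ and
$g \in \cX'$ with $\|y_0\| = \|g\| = g(y_0) = 1$, and choose
$x_0 \in \cX$ with $\|x_0\| = \dist(x_0, \cY) = 1$. Write $x \otimes f$
for the operator $v \mapsto f(v)x$.

Given $x \in \cX$ and $f \in \cX'$, set $A = x_0 \otimes f$ and
$C = x \otimes g$. Since $y \otimes g \in \cB$ for all $y \in \cY$, we
have $L(C) \leq \dist(x, \cY)$. If $\tilde f$ is a norm-preserving
extension of $f|_\cY$, then $x_0 \otimes (f - \tilde f) \in \cB$, so
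$L(A) \leq \|f|_\cY\|$. Also $L(AC) \geq \dist(ACy_0, \cY) = |f(x)|$.
Thus \eqref{leib} gives
\[
|f(x)| \leq \|f|_\cY\|\,\|x\| + \|f\|\dist(x, \cY).
\]
As a function of $f$, the right side is the support function of the sum
of the closed ball of radius $\|x\|$ in $\cY$ and the closed ball of
radius $\dist(x, \cY)$ in $\cX$. This sum is closed and convex, so it
contains $x$. In other words, $x$ has a best approximation $y \in \cY$
with $\|y\| \leq \|x\|$.

The rest is close to the classical argument about symmetric
orthogonality \cite{Jms}. Let $\cV$ be a three-dimensional subspace of
$\cX$, and let $f \in \cV'$ have norm $1$. Suppose first that the norm
of $\cV'$ is differentiable at $f$, so that there is only one unit
vector $v \in \cV$ with $f(v) = 1$. Then each $x \in \cV$ has only one
best approximation in $\ker f$, namely $x - f(x)v$. By the previous
paragraph the projection $x \mapsto x - f(x)v$ has norm $1$. Points of
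differentiability are dense in the unit sphere of $\cV'$. By compactness
of the unit sphere of $\cV$, it follows that for every $f$ of norm $1$
there is a projection of norm $1$ from $\cV$ onto $\ker f$. So $\cV$ is
an inner-product space. Since $\cV$ is arbitrary, $\cX$ satisfies the
parallelogram law.
\end{proof}

I do not know whether the theorem remains true in dimension $2$.


\section{Unitarily invariant norms}
\label{secuin}

Let $\Phi$ be a symmetric gauge function, that is, a norm on the
finitely supported real sequences that is invariant under permutations
and changes of sign. For a matrix $T$ of any size, let $\|T\|_\Phi$ be
the value of $\Phi$ on the singular values $s_j(T)$. (See chapter IV of
\cite{Bht}.) For a subalgebra $\cB$ of $M_n(\bC)$ let $L_\Phi$ be the
distance to $\cB$ for this norm. We ask whether $L_\Phi$ is Leibniz,
where $\|A\|$ and $\|C\|$ in \eqref{leib} are still operator norms.

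\begin{theorem}
\label{thmuin}
The seminorm $L_\Phi$ is Leibniz for every $n$ and every unital
subalgebra of $M_n(\bC)$ if and only if $\|\cdot\|_\Phi$ is a multiple
of the operator norm.
\end{theorem}

\begin{proof}
One direction is again Theorem \ref{thmprod}. Suppose that $\Phi$ is not
a multiple of the supremum norm. Then for some $k \geq 2$ there is an
$r \in \bR^k$ with $r_1 > \dots > r_k > 0$ and
$\Phi(r) > r_1\Phi(1, 0, \dots)$. Choose $x \in \bR^k$ such that
$\sum x_js_j \leq \Phi(s)$ for all $s \in \bR^k$, with equality for
$s = r$. After replacing $x$ by the decreasing rearrangement of $|x|$,
we may assume that $x_1 \geq \dots \geq x_k \geq 0$. Since
$x_1 \leq \Phi(1, 0, \dots)$, we must have $x_2 > 0$.

For $\e > 0$ set $t_1 = -x_2/(2x_1)$ and $t_j = 0$ for $j \geq 3$, and
define $t_2$ by the equation
\begin{equation}
\label{balance}
\sum_j x_j\big(t_j - 2\e r_j + \e^2r_j^2t_j\big) = 0 .
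\end{equation}
As $\e \to 0$ we have $t_2 \to 1/2$, and so
$\sum x_jr_j^2t_j \to x_2(r_2^2 - r_1^2)/2 < 0$. Fix $\e$ so small that
$|t_2| \leq 1$ and this sum is negative. Then \eqref{balance} gives
\begin{equation}
\label{excess}
\sum_j x_jt_j > 2\e\Phi(r).
\end{equation}

Let $T = \diag(t_j)$, $R = \diag(\e r_j)$ and $X = \diag(x_j)$. Let $U$
and $V$ be the isometries from $\bC^k$ into $\bC^k \oplus \bC^k$ given
by $U\zeta = (\zeta, 0)$ and $V\zeta = (T\zeta, (I - T^2)^{1/2}\zeta)$.
Then $V^*U = T$, and
\[
(V - UR)^*(U - VR) = T - 2R + R^2T .
\]
We consider $3 \times 3$ block matrices on
$\bC^k \oplus \bC^{2k} \oplus \bC^k$. Let $A$ and $B$ have as their only
non-zero blocks $V^*$ and $(V - UR)^*$, in position $(1,2)$. Let $C$ and
$D$ have as their only non-zero blocks $U$ and $U - VR$, in position
$(2,3)$. The span $\cB$ of $I$, $B$, $D$ and $BD$ is an algebra. We have
$\|A\| = \|C\| = 1$ and
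\[
\|A - B\|_\Phi = \|C - D\|_\Phi = \e\Phi(r).
\]
Define $\psi(Z) = \tr(XZ_{13})$. By von Neumann's trace inequality,
\[
|\psi(Z)| \leq \sum_j x_js_j(Z_{13}) \leq \|Z_{13}\|_\Phi
\leq \|Z\|_\Phi .
\]
Clearly $\psi$ vanishes on $I$, $B$ and $D$, and it vanishes on $BD$ by
\eqref{balance}. Hence, by \eqref{excess},
\[
L_\Phi(AC) \geq \psi(AC) = \sum_j x_jt_j
> L_\Phi(A)\|C\| + \|A\|L_\Phi(C). \qedhere
\]
\end{proof}


\section{The failure for C*-subalgebras and Schatten norms}
\label{secsch}

The algebras used in the previous section are not self-adjoint. We now
take $\cB$ to be a unital C*-subalgebra of $M_n(\bC)$, and let $L_p$ be
the distance to $\cB$ for the Schatten $p$-norm. Here $p = 2$ is
exceptional, by the argument used in section 3 of \cite{R4} for standard
deviation. Indeed, the orthogonal projection $\bE$ onto $\cB$ is a
conditional expectation, so it is contractive for the operator norm, and
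\eqref{leib} for $L_2$ follows from
\[
AC - \bE(A)\bE(C) = A(C - \bE(C)) + (A - \bE(A))\bE(C).
\]
L\'eka \cite{Lek} proved that the centered moments of real random
variables satisfy the Leibniz inequality for every $p$. One might
therefore expect $L_p$ to be Leibniz for every $p$. It is not.

\begin{theorem}
\label{thmsch}
Let $1 \leq p \leq \infty$. Then $L_p$ is Leibniz for all unital
C*-subalgebras of all matrix algebras if and only if $p = 2$ or
$p = \infty$. For each other $p$ there are a matrix $A$ and an
orthogonal projection $E$ such that, for $\cB = \bC E + \bC(I - E)$,
\begin{equation}
\label{fail}
L_p(A^2) > 2\|A\|L_p(A).
\end{equation}
\end{theorem}

\begin{proof}
It remains to establish \eqref{fail} for finite $p \neq 2$. For
invertible $Z$ write $\phi(Z) = Z|Z|^{p-2}$.

We first choose a real symmetric $2 \times 2$ matrix. Let $\rho = 2$ if
$p < 2$, and $\rho = 1/2$ if $p > 2$. Then we can pick $w$ with
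$\rho^{p-1} < w < \rho$. Let $Z_0$ have eigenvalues $\rho$ and $-1$,
with eigenvectors $(1, \sqrt w)$ and $(-\sqrt w, 1)$. Then
\[
(Z_0)_{11} = \frac{\rho - w}{1+w}, \quad
\phi(Z_0)_{11} = \frac{\rho^{p-1} - w}{1+w}, \quad
\phi(Z_0)_{22} = \frac{\rho^{p-1}w - 1}{1+w}.
\]
The first number is positive and the second is negative. The third is
positive if $p < 2$ and negative if $p > 2$. Rescale $Z_0$ so that
$(Z_0)_{11} = 2$, and set
\[
\kappa = -\phi(Z_0)_{11} > 0, \qquad \nu = \phi(Z_0)_{22}, \qquad
\sigma = -\nu/|\nu| .
\]
Choose $\beta \geq 1$ so large that $H_0 = Z_0 + \diag(-1, \beta)$ is
positive.

For the moment we work in
$\cM = M_2(\bC) \oplus \bC \oplus \bC \oplus \bC$, with the $p$-norm
coming from a weighted trace. Given $R > 0$, define $\delta > 0$ by
$2\delta(1+R^2)^{(p-2)/2} = \kappa$, and set
\[
\tau(T, z_1, z_2, z_3) = \tr(T) + \delta(z_1 + z_2) + |\nu|z_3 .
\]
Let $E = (\diag(1,0), 1, 1, 0)$, let $\cB = \bC E + \bC(I-E)$, and let
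$B = -E + \beta(I - E) \in \cB$. Set
\begin{align*}
Z &= (Z_0, \ 1 + iR, \ 1 - iR, \ \sigma), \\
H &= Z + B = (H_0, \ iR, \ -iR, \ \beta + \sigma).
\end{align*}
Notice that $H + H^* \geq 0$. Define $\psi(T) = \tau(\phi(Z)^*T)$ for
$T \in \cM$. Then $\psi(Z) = \|Z\|_p^p$, and by H\"older's inequality
$|\psi(T)| \leq \|Z\|_p^{p-1}\|T\|_p$. The weights were chosen so that
\[
\psi(E) = -\kappa + 2\delta(1+R^2)^{(p-2)/2} = 0, \qquad
\psi(I - E) = \nu + |\nu|\sigma = 0 .
\]
Thus $\psi(\cB) = 0$ and $\psi(H) = \|Z\|_p^p$. Moreover,
\[
\psi(H^2) = \tr(\phi(Z_0)H_0^2) - \nu(\beta + \sigma)^2 - \kappa R^2 .
\]
The first two terms are real and do not depend on $R$. So we can fix $R$
such that $\psi(H^2) < 0$.

Now let $A = I - \e H$ with $\e > 0$. Then $A^*A \leq I + \e^2H^*H$, and
$L_p(A) \leq \|A - (I - \e B)\|_p = \e\|Z\|_p$. Therefore
\[
2\|A\|L_p(A) \leq 2\e\|Z\|_p + O(\e^3).
\]
On the other hand,
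\[
L_p(A^2) \geq \frac{-\psi(A^2)}{\|Z\|_p^{p-1}}
= 2\e\|Z\|_p + \e^2\,\frac{|\psi(H^2)|}{\|Z\|_p^{p-1}} .
\]
So \eqref{fail} holds in $(\cM, \tau)$ for small $\e$. Fix such an $A$.

Finally, replace the weights $\delta$ and $|\nu|$ by nearby rational
numbers. This changes all $p$-norms by factors uniformly close to $1$,
so \eqref{fail} persists. Multiplying $\tau$ by a common denominator
makes all of its weights integers, and does not affect \eqref{fail}.
Represent $\cM$ in a matrix algebra with these integers as
multiplicities. Then $\tau$ is the restriction of the ordinary trace,
and the proof is complete.
\end{proof}

Theorems \ref{thmuin} and \ref{thmsch} leave one question open. I do not
know exactly which unitarily invariant norms, beyond the Schatten
family, give Leibniz seminorms for all unital C*-subalgebras.


\end{document}
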